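\documentclass[reqno]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{te}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{os}[te]{Remark}
\newtheorem{ex}[te]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Smoothness of relaxation patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moment generating function of an inverse subordinator describes non-exponential relaxation. Meerschaert and Toaldo proved that it is a $C^1$ solution of two conjugate nonlocal equations when the Laplace exponent is a special Bernstein function whose L\'evy measure satisfies Orey's condition and two regularity assumptions. We prove this for every unbounded special Bernstein function, and we find the optimal modulus of continuity of the derivative. Outside the special class we obtain an exact integral test: a non-increasing bound $w$ on the L\'evy density guarantees $C^1$ relaxation if and only if $\int_0^1 s^{3/2}w(s)\,ds<\infty$.
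\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Disordered materials rarely return to equilibrium at an exponential rate. A standard model attributes this to trapping, and replaces physical time by the inverse $L^f(t)$ of a subordinator with Laplace exponent $f$. The exponential $e^{\lambda t}$ then becomes the relaxation function $q(\lambda,t)=\E[e^{\lambda L^f(t)}]$. For $\lambda<0$ this is also the survival function of the waiting times of an associated semi-Markov process, and its time derivative gives the waiting time density. Governing equations for such models were developed by Meerschaert and Scheffler \cite{MS}, Toaldo \cite{To}, and Magdziarz and Schilling \cite{MaS}. Meerschaert and Toaldo \cite[Theorem 2.1]{MT} linked these equations through conjugate Bernstein functions, and showed that $q$ is their common $C^1$ solution. They assume that $f$ is special and has no drift, that the L\'evy measure is absolutely continuous, that it satisfies Orey's condition, and, when small jumps are few, that its density is bounded away from the origin.

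In this paper we examine which of these assumptions are needed. For special Bernstein functions, the last three can be dropped and a drift can be allowed. It suffices that $f$ is unbounded, and this is also necessary. We then show that the derivative of $q$ has modulus of continuity $1/f(1/h)$, and that this is optimal. For general unbounded Bernstein functions, $q$ is $C^1$ if and only if the potential measure has a continuous density. We prove that this holds whenever the L\'evy density has a non-increasing majorant $w$ with $\int_0^1 s^{3/2}w(s)\,ds<\infty$. When the integral diverges, we construct a smooth L\'evy density below $w$ whose relaxation function is not Lipschitz on any interval. The main statement is Theorem \ref{main}. Its two sufficient conditions, and their sharpness, are proved in Sections \ref{secspecial} and \ref{secdom}.

The stable case shows why special Bernstein functions need no further assumption. If $f(\phi)=\phi^\beta$ with $0<\beta<1$, then the potential density $u(t)=t^{\beta-1}/\Gamma(\beta)$ satisfies
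\[
t\,u(t)=\int_0^t u(t-s)\,\beta\,ds .
\]
The same identity holds for any unbounded special $f$, with a function $\kappa(s)\ge0$ in place of $\beta$. The conjugate Bernstein function corresponds to $1-\kappa(s)$, so $\kappa$ is bounded, and therefore the right-hand side is continuous. For a general $f$ there is no conjugate subordinator and no such bound. The obstacle to smoothness is then that the subordinator may stay close to a fine lattice, and the exponent $3/2$ measures how large the L\'evy density must be for this to happen.

\section{Relaxation functions}

\subsection{Background on Bernstein functions and subordinators}
We refer to \cite{Be,SSV} for the facts recalled here. A Bernstein function with triplet $(a,b,\nu)$ is a function
\begin{equation}\label{bern}
f(\phi)=a+b\phi+\int_0^\infty(1-e^{-\phi s})\,\nu(ds)
=\phi\Big(b+\int_0^\infty e^{-\phi s}\bar\nu(s)\,ds\Big),\qquad \phi>0,
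\end{equation}
where $a,b\ge0$, $\int_0^\infty(s\wedge1)\,\nu(ds)<\infty$ and $\bar\nu(s)=a+\nu(s,\infty)$. It is unbounded if and only if $b>0$ or $\nu(0,\infty)=\infty$. It is \emph{special} if its conjugate $f^\star(\phi)=\phi/f(\phi)$ is a Bernstein function, whose triplet we denote by $(a^\star,b^\star,\nu^\star)$. It is \emph{complete} if $\bar\nu$ is completely monotone. A positive function $f$ is a complete Bernstein function if and only if $f(\phi)/\phi$ is a Stieltjes function, and also if and only if $1/f$ is a Stieltjes function \cite[Theorems 6.2 and 7.3]{SSV}.

A tilde denotes the Laplace transform, and functions on the half-line are extended by zero to $\R$. We write $|B|$ for the Lebesgue measure of a set $B$. The letter $C$ denotes constants that may change from line to line.

Let $f$ be unbounded, and let $\sigma^f$ be the subordinator with Laplace exponent $f$, sent to $+\infty$ at rate $a$. It is strictly increasing until it is killed. Hence its inverse $L^f(t)=\inf\{x\ge0:\sigma^f(x)>t\}$ is continuous, and $L^f(0)=0$. The law $\mu_x$ of $\sigma^f(x)$ on $[0,\infty)$ satisfies
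\begin{equation}\label{chern}
\mu_x[0,t]\le e^{\phi t-xf(\phi)}\qquad\text{for all }\phi>0 .
\end{equation}
Thus $L^f(t)$ has exponential moments of all orders. For $\lambda\in\C$ we may define
\begin{equation}\label{defq}
U_\lambda=\int_0^\infty e^{\lambda x}\mu_x\,dx,\qquad
q(\lambda,t)=\E[e^{\lambda L^f(t)}]=1+\lambda U_\lambda[0,t].
\end{equation}
The last equality holds because $U_\lambda[0,t]=\E\int_0^{L^f(t)}e^{\lambda x}dx$. This formula also shows that $U_\lambda$ has no atoms. For large $\phi$ we have
\begin{equation}\label{lap}
\widetilde U_\lambda(\phi)=\frac1{f(\phi)-\lambda},\qquad
\widetilde q(\lambda,\phi)=\frac{f(\phi)}{\phi\,(f(\phi)-\lambda)} .
\end{equation}

The measure $U=U_0$ is the potential measure, and we write $U(t)=U[0,t]$. This function is subadditive, so that $e^{-1}U(t)\le\widetilde U(1/t)\le U(t)\sum_{n\ge0}e^{-n}$. Therefore
\begin{equation}\label{Ubound}
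\frac1{2f(1/t)}\le U(t)\le\frac e{f(1/t)} .
\end{equation}
An unbounded $f$ is special if and only if $U$ has a non-increasing density \cite[Theorem 11.3]{SSV}. In that case $b^\star=0$ and the density is $\bar\nu^\star$, by \eqref{bern} for $f^\star$.

Finally, suppose that $g_1,g_2$ are locally integrable on $[0,\infty)$ and locally bounded on $(0,\infty)$. Then $g_1*g_2$ is continuous on $(0,\infty)$, and for $0<\delta\le t\le T$,
\begin{equation}\label{conv}
|g_1*g_2(t)|\le\|g_1\|_{L^1(0,T)}\sup_{[\delta/2,T]}|g_2|+\|g_2\|_{L^1(0,T)}\sup_{[\delta/2,T]}|g_1| .
\end{equation}
To see both facts, split each function at $\delta/2$, and recall that the convolution of an integrable function with a bounded one is continuous.

\subsection{Relaxation equations}
The generalized Caputo derivative associated with $f$ is
\begin{equation}\label{defD}
\mathfrak D^f_t y(t)=\frac d{dt}\Big(b\,y(t)+\int_0^t\big(y(s)-y(0)\big)\,\bar\nu(t-s)\,ds\Big).
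\end{equation}
We study the problem
\begin{equation}\label{E1}
\mathfrak D^f_t y(t)=\lambda y(t),\qquad y(0)=1,
\end{equation}
and, when $U$ has a density $u$, the conjugate problem
\begin{equation}\label{E2}
\frac d{dt}y(t)=\lambda\frac d{dt}\int_0^t y(s)\,u(t-s)\,ds,\qquad y(0)=1 .
\end{equation}
A \emph{solution} is a continuous function on $[0,\infty)$ for which the derivatives exist, and the equation holds, at every $t>0$. No growth condition is imposed.

Kochubei \cite{Ko} solved \eqref{E1} for $\lambda<0$ and a class of complete Bernstein functions. There the solution is completely monotone, and hence smooth. Meerschaert and Toaldo \cite[Theorem 2.1]{MT} treated special Bernstein functions with $b=0$ and $\lambda\le0$. They proved that $q(\lambda,\cdot)$ is the unique exponentially bounded $C^1$ solution of \eqref{E1} and \eqref{E2}. They require that $\nu$ is absolutely continuous and satisfies the condition of Orey \cite{Or},
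\begin{equation}\label{orey}
\liminf_{r\downarrow0}\,r^{-\gamma}\int_0^r s^2\,\nu(ds)>0\qquad\text{for some }\gamma<2 .
\end{equation}
If $\gamma\ge3/2$, they also require that the density of $\nu$ is bounded away from the origin. These assumptions allow Fourier inversion for $\mu_x$, and the use of a theorem of Kallenberg \cite[Theorem 5.2]{Ka} on the continuity of potential densities.

Chen \cite{Ch} and Ascione \cite{As} solved equations of the type \eqref{E1} for general subordinators with infinite L\'evy measure, the latter for all real $\lambda$. In their formulation only the convolution in \eqref{defD} is differentiated, and the solution itself need not be $C^1$. Ascione, Savov and Toaldo \cite{AST} obtained smooth densities for $L^f(t)$ under growth or analytic continuation assumptions on $f$. Continuity of the potential density is classical when $b>0$ \cite[Theorem III.5]{Be}. For a non-increasing L\'evy density of infinite mass, it follows from the theory of scale functions \cite{KKR}.

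In the next theorem, neither sufficient condition involves a growth rate for $f$ or monotonicity of the L\'evy density. We write $q'$ for the derivative in $t$. We call $\nu$ \emph{subexponential} if its support is unbounded and its normalized restriction $F$ to $(1,\infty)$ satisfies $F^{*2}(t,\infty)\sim2F(t,\infty)$ as $t\to\infty$.

\begin{te}\label{main}
Let $f$ be an unbounded Bernstein function. For every $\lambda\in\C$, the function $q(\lambda,\cdot)$ is the unique solution of \eqref{E1}. The following are equivalent:
\begin{itemize}
\item[(a)] $q(\lambda,\cdot)\in C^1(0,\infty)$ for some real $\lambda\ne0$;
\item[(b)] $q(\lambda,\cdot)\in C^1(0,\infty)$ for every $\lambda\in\C$;
\item[(c)] $U$ has a density $u$ that is continuous on $(0,\infty)$.
\end{itemize}
These properties hold under either of the following conditions:
\begin{itemize}
\item[(S)] $f$ is special;
\item[(W)] $b=0$, and $\nu$ has a density, locally bounded on $(0,\infty)$, that is dominated on $(0,1]$ by a non-increasing function $w$ with $\int_0^1s^{3/2}w(s)\,ds<\infty$.
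\end{itemize}
Furthermore:
\begin{enumerate}
\item\label{i1} if {\rm(c)} holds, then for every $\lambda\in\C$ the function $q(\lambda,\cdot)$ is the unique solution of \eqref{E2}, and
\begin{equation}\label{caputo}
b\,q'(\lambda,t)+\int_0^tq'(\lambda,s)\,\bar\nu(t-s)\,ds=\lambda q(\lambda,t)\qquad\text{for every }t>0;
\end{equation}
\item\label{i2} $\theta\mapsto q(-\theta,t)$ is completely monotone for each $t\ge0$, and for any fixed $\lambda<0$ the function $t\mapsto q(\lambda,t)$ is completely monotone if and only if $\bar\nu$ is;
\item\label{i3} for any fixed $\lambda<0$ we have
\begin{equation}\label{asym}
q(\lambda,t)\sim\frac{\bar\nu(t)}{a-\lambda}\qquad\text{as }t\to\infty
\end{equation}
if and only if $a>0$ or $\nu$ is subexponential, and $\int_0^\infty q(\lambda,t)\,dt=\infty$ if and only if $\int_0^\infty\bar\nu(t)\,dt=\infty$.
\end{enumerate}
\end{te}

The contribution of this paper lies in the statements about smoothness. The solvability of \eqref{E1} is essentially in \cite{As,Ch}. Item (\ref{i2}) follows the argument of \cite{MT}, and Item (\ref{i3}) adapts the theory of random sums of Embrechts, Goldie and Veraverbeke \cite{EGV}. We include the short proofs, so that each conclusion is available under the present assumptions.

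\begin{proof}
First we solve \eqref{E1}. A continuous function $y$ with $y(0)=1$ is a solution if and only if
\begin{equation}\label{int1}
b(y-1)+\bar\nu*(y-1)=\lambda\,(1*y).
\end{equation}
By \eqref{bern} and \eqref{lap}, the function $y=q(\lambda,\cdot)$ satisfies \eqref{int1}. The convolution of $U$ with $b\delta_0(dt)+\bar\nu(t)\,dt$ is Lebesgue measure on $[0,\infty)$. Hence, convolving \eqref{int1} with $U$ and differentiating, we find that every solution satisfies
\begin{equation}\label{int2}
y=1+\lambda\,U*y .
\end{equation}
From \eqref{lap} we also have the resolvent identity
\begin{equation}\label{res}
U_\lambda=U_{\lambda_0}+(\lambda-\lambda_0)\,U_\lambda*U_{\lambda_0}.
\end{equation}
If $z$ is the difference of two continuous solutions of \eqref{int2}, then $z=\lambda U*z$, and so $U_\lambda*z=(U_\lambda-U)*z$. Thus $U*z=0$ and $z=0$. This proves uniqueness.

Next we prove the equivalence. In view of \eqref{defq}, it suffices to show the following: if $U_{\lambda_0}$ has a density $u_{\lambda_0}$ continuous on $(0,\infty)$ for one real $\lambda_0$, then the same is true of $U_\lambda$ for every $\lambda\in\C$. Put $W_n=\int_n^{n+1}\mu_x\,dx$ for $n\ge0$. This measure has a density bounded by $e^{|\lambda_0|(n+1)}u_{\lambda_0}$, and $W_n[0,T]\le e^{\phi T-nf(\phi)}$ by \eqref{chern}. Let $j=\lfloor n/2\rfloor$ and $k=n-j$. The function $\mathbf 1_{[j,j+1]}*\mathbf 1_{[k,k+2]}$ equals one on $[n+1,n+2]$, so the semigroup property gives
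\[
W_{n+1}\le W_j*(W_k+W_{k+1}).
\]
By \eqref{conv}, the density of $W_{n+1}$ is at most $Ce^{n(|\lambda_0|-f(\phi))/2}$ almost everywhere on $[\delta,T]$, with $C$ independent of $n$. We may take $f(\phi)$ as large as we wish, and the variation of $U_\lambda$ is dominated by $\sum_ne^{|\lambda|(n+1)}W_n$. Hence $U_\lambda$ has a density $u_\lambda$ that is locally bounded on $(0,\infty)$. Then $u_\lambda*u_{\lambda_0}$ is continuous on $(0,\infty)$, and \eqref{res} shows that $u_\lambda$ has a continuous version.

The sufficiency of (S) and (W) is proved in Theorems \ref{tespecial} and \ref{tetest} below, which use no part of the present theorem other than this equivalence.

Now we prove Item (\ref{i1}). The function $q(\lambda,\cdot)$ is $C^1$ and satisfies \eqref{int2}, so it solves \eqref{E2}. Any solution of \eqref{E2} satisfies \eqref{int2}, which gives uniqueness. By \eqref{bern} and \eqref{lap}, we have $bu_\lambda+\bar\nu*u_\lambda=q(\lambda,\cdot)$ almost everywhere. Both sides are continuous on $(0,\infty)$, and $q'=\lambda u_\lambda$, so \eqref{caputo} follows.

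The first claim of Item (\ref{i2}) is clear from \eqref{defq}. For the second, let $\lambda=-\theta<0$. Since $\widetilde q(\lambda,\phi)\le1/\phi$, the function $q(\lambda,\cdot)$ is completely monotone exactly when $\widetilde q(\lambda,\cdot)$ is a Stieltjes function. This means that $f/(f+\theta)$ is a complete Bernstein function, that is, $1+\theta/f$ is a Stieltjes function. The constant term of a Stieltjes function is its limit at infinity, which here equals one. So the condition says that $1/f$ is a Stieltjes function, that is, $f$ is complete.

Finally we prove Item (\ref{i3}), again with $\lambda=-\theta$. The statement about the integral follows by letting $\phi\downarrow0$ in \eqref{lap} and \eqref{bern}. If $a>0$, both sides of \eqref{asym} tend to $a/(a+\theta)$. Let $a=0$. Since $q>0$, we may assume that $\nu$ has unbounded support. By \eqref{defq}, $q(\lambda,t)=\PP(\sigma^f(\tau)>t)$, where $\tau$ is an independent exponential time of rate $\theta$. Splitting at the jumps larger than one gives
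\[
\sigma^f(\tau)\overset{d}{=}Y_0+\sum_{j=1}^N(X_j+Y_j).
\]
Here all variables are independent, $N$ is geometric with mean $\bar\nu(1)/\theta$, the $X_j$ have law $F$, and the $Y_j$ have a common law with some finite exponential moment. Write $\overline F(t)=F(t,\infty)$. Then \eqref{asym} says that $q(\lambda,t)\sim\E[N]\,\overline F(t)$.

Suppose that $F$ is subexponential. We use three standard facts \cite[Chapter 3]{FKZ}. Adding an independent non-negative variable with a finite exponential moment does not change the asymptotics of a subexponential tail. Subexponentiality is preserved under tail equivalence. The tail of a sum of $N$ independent copies of a subexponential variable is asymptotic to $\E[N]$ times the tail of one copy. Together these give \eqref{asym}. Conversely, \eqref{asym} implies
\[
\limsup_{t\to\infty}\sum_{n\ge1}\PP(N=n)\,\frac{F^{*n}(t,\infty)}{\overline F(t)}\le\sum_{n\ge1}n\,\PP(N=n).
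\]
A sum dominates its largest term, so the $n$th ratio has lower limit at least $n$. Fatou's lemma, applied to the terms with $n\ne2$, shows that the ratio for $n=2$ has upper limit at most $2$. Hence $F$ is subexponential.
\end{proof}

\begin{os}
The assumption that $f$ is unbounded is necessary. If $f$ is bounded, then $b=0$ and $\bar\nu$ is bounded. The left-hand side of \eqref{int1} is then $o(t)$ as $t\downarrow0$, while the right-hand side is $\lambda t+o(t)$. So \eqref{E1} has no solution for $\lambda\ne0$.
\end{os}

\begin{os}
In \cite{MT}, where $b=0$, the operator \eqref{defD} is written as $\frac d{dt}(y*\bar\nu)(t)-\bar\nu(t)y(0)$. The two forms agree at every $t>0$ when $\bar\nu$ is continuous. This is clear under (W), and it holds under (S) by Theorem \ref{tespecial}. Relation \eqref{asym} is proved in \cite{MT} when $f$ varies regularly at zero with index in $[0,1)$. In that case $\bar\nu$ varies regularly at infinity, by Karamata's Tauberian theorem and monotonicity, so that $a>0$ or $\nu$ is subexponential. Thus Theorem \ref{main} contains \cite[Theorem 2.1]{MT}.
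\end{os}

\subsection{Time-changed semigroups}
In \cite[Theorem 2.5]{MT}, the scalar result is transferred to self-adjoint dissipative generators on a Hilbert space by the spectral theorem. Since Theorem \ref{main} covers eigenvalues of both signs, we can use an approximation argument instead, and it applies to every generator.

\begin{te}\label{tesemi}
Let $f$ be an unbounded Bernstein function that satisfies {\rm(c)}. Let $A$ generate a $C_0$-semigroup $T_x$ on a Banach space $\mathfrak B$, and let $y\in\Dom(A)$. Then $g(t)=\E[T_{L^f(t)}y]$ belongs to $C^1((0,\infty),\mathfrak B)$. Among functions $[0,\infty)\to\Dom(A)$ that are continuous in the graph norm and start at $y$, it is the unique solution of each of the equations
\begin{equation}\label{abstract}
\mathfrak D_t^fg(t)=Ag(t),\qquad \frac d{dt}g(t)=\frac d{dt}\int_0^tAg(s)\,u(t-s)\,ds,\qquad t>0 .
\end{equation}
\end{te}

\begin{proof}
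By \eqref{chern} and dominated convergence, the operators $S(t)z=\E[T_{L^f(t)}z]$ are strongly continuous and exponentially bounded, and they commute with $A$. Also
\begin{equation}\label{grep}
g(t)=y+\int_0^\infty\mu_x[0,t]\,T_xAy\,dx .
\end{equation}
Choose $\Lambda\in\R$ with $e^{-\Lambda x}\|T_x\|\to0$ as $x\to\infty$. The Weierstrass theorem, in the variable $e^{-x}\in[0,1]$, gives finite sums $h_n(x)=\sum_je^{(\Lambda-j)x}z_{n,j}$ with $z_{n,j}\in\mathfrak B$ and $\|h_n(x)-T_xAy\|\le e^{\Lambda x}/n$. Put
\[
g_n(t)=y+\int_0^\infty\mu_x[0,t]\,h_n(x)\,dx=y+\sum_jU_{\Lambda-j}[0,t]\,z_{n,j}.
\]
These functions converge pointwise to $g$, and they are $C^1$ on $(0,\infty)$ by Theorem \ref{main}. Comparing increments gives $\|g_n'(t)-g_m'(t)\|\le(1/n+1/m)\,u_\Lambda(t)$. Hence $g$ is $C^1$.

By \eqref{grep}, $\widetilde g(\phi)=\phi^{-1}f(\phi)(f(\phi)-A)^{-1}y$ for large $\phi$, and therefore $g=y+u*Ag$. Differentiation gives the second equation in \eqref{abstract}. Convolution with $b\delta_0(dt)+\bar\nu(t)\,dt$, followed by differentiation, gives the first.

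As in the scalar case, a solution of either equation satisfies the same integral equation. Uniqueness now follows from the usual argument for resolvent families \cite[Chapter 1]{Pr}. We have just shown that $z_0=S(t)z_0-(u*S)(t)Az_0$ for all $z_0\in\Dom(A)$. Hence, if $z=u*Az$, then $1*z=S*(z-u*Az)=0$, and $z=0$.
\end{proof}

\section{Special subordinators}\label{secspecial}

In this section we prove that (S) implies (c), with an explicit modulus of continuity, and we show that this modulus cannot be improved. We use the measure with Laplace transform $f'/f$. This measure, and the question of when it is dominated by Lebesgue measure, are familiar from the theory of exponential functionals; see Hirsch and Yor \cite{HY} and Alili, Jedidi and Rivero \cite{AJR}. The bound $\kappa\le1$ below comes from that theory.

\begin{te}\label{tespecial}
Let $f$ be an unbounded special Bernstein function. Then $u=\bar\nu^\star$ is continuous on $(0,\infty)$, and so is $\bar\nu$ if $b=0$. For all $\lambda\le0$ and $t,h>0$,
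\begin{equation}\label{modulus}
\big|(t+h)\,q'(\lambda,t+h)-t\,q'(\lambda,t)\big|\le4|\lambda|\,U(h)\le\frac{4e|\lambda|}{f(1/h)} .
\end{equation}
In particular, if \eqref{orey} holds, then $q'(\lambda,\cdot)$ is locally H\"older continuous of order $2-\gamma$ on $(0,\infty)$.
\end{te}

\begin{proof}
Taking logarithmic derivatives in $f(\phi)f^\star(\phi)=\phi$ gives
\[
\frac{f'(\phi)}{f(\phi)}+\frac{(f^\star)'(\phi)}{f^\star(\phi)}=\frac1\phi .
\]
Each term on the left is a product of completely monotone functions, and hence the Laplace transform of a positive measure. The two measures add up to Lebesgue measure. Thus $f'/f=\widetilde\kappa$ for a function $\kappa$ with values in $[0,1]$. Since $-(1/f)'=\widetilde\kappa/f$, we obtain
\begin{equation}\label{tu}
t\,u(t)=p(t),\qquad\text{where }p=u*\kappa,
\end{equation}
for almost every $t>0$. The function $p$ is continuous on $\R$, and $u=\bar\nu^\star$ is right-continuous. So \eqref{tu} holds for all $t>0$, and $u$ is continuous. If $b=0$, then $f^\star$ is also unbounded and special, and its potential density is $\bar\nu$.

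Next we prove \eqref{modulus}. The function $s\mapsto u(s+h)-u(s)$ is non-negative on $(-h,0)$, with integral $U(h)$. It is non-positive on $(0,\infty)$, with integral at least $-U(h)$. Since $0\le\kappa\le1$, it follows that
\[
|p(t+h)-p(t)|\le U(h)\qquad\text{for all }t\in\R .
\]
The measure $m_\lambda=\delta_0+\lambda U_\lambda$ has Laplace transform $f/(f-\lambda)$, and its total variation is at most $2$ for $\lambda\le0$. The identity
\[
-\Big(\frac1{f-\lambda}\Big)'=\frac{f'}{f^2}\Big(\frac f{f-\lambda}\Big)^2
\]
shows that $t\,q'(\lambda,t)=\lambda\,(p*m_\lambda*m_\lambda)(t)$ for $t>0$, both sides being continuous. Together with \eqref{Ubound}, this gives \eqref{modulus}. The last statement follows from $f(1/h)\ge\frac12h^{-2}\int_0^hs^2\,\nu(ds)$.
\end{proof}

If $f$ grows at least as fast as an unbounded Bernstein function $g$, then \eqref{modulus} gives the modulus $1/g(1/h)$. The next theorem shows that, for complete $g$ without drift, no modulus of smaller order will do.

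\begin{te}\label{tesharp}
Let $g$ be a complete Bernstein function with triplet $(0,0,\nu_g)$, possibly $g=0$. Let $\omega$ be a positive function with $\omega(h)\,(1+g(1/h))\to0$ as $h\downarrow0$. Then there is an unbounded special Bernstein function $f$, with $b=0$ and an absolutely continuous L\'evy measure $\nu(ds)\ge e^{-cs}\nu_g(ds)$ for some $c>0$, such that
\begin{equation}\label{rough}
\limsup_{h\downarrow0}\frac{|q'(\lambda,1+h)-q'(\lambda,1)|}{\omega(h)}=\infty\qquad\text{for every }\lambda<0 .
\end{equation}
\end{te}

\begin{proof}
Since $hg(1/h)\to0$, we may assume that $\omega(h)\ge h$. Replacing $g$ by the smaller function $g(\cdot+1)-g(1)$, whose L\'evy measure is $e^{-s}\nu_g(ds)$, we may also assume that $g'(0+)<\infty$.

First we construct a complete Bernstein function $f_0$ that is nearly constant over long ranges. Put $\eta_1=1/2$ and $r_0=1$. Given $\eta_n$, choose $h_n>0$ so small that $r_n=n2^n\eta_n^{-2}\omega(h_n)$ satisfies
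\[
r_n\le r_{n-1},\qquad r_n\le\eta_n/n,\qquad r_n\,g(1/h_n)\le1 ,
\]
and put $\eta_{n+1}=\eta_nh_n/r_n$. Then $h_n\le r_n/8$, $\sum_j\eta_j\le1$ and $\sum_{j>n}\eta_j\le h_n/r_n$. The function
\[
f_0(\phi)=g(\phi)+\sum_{j\ge1}\frac{\eta_j\phi}{1+r_j\phi}
\]
is a complete Bernstein function without drift or killing, and $f_0'(0+)<\infty$. Moreover,
\[
f_0(1/r_n)\ge\frac{\eta_n}{2r_n}\ge\frac n2,\qquad
f_0(1/h_n)\le\frac1{r_n}+\sum_{j\le n}\frac{\eta_j}{r_j}+\sum_{j>n}\frac{\eta_j}{h_n}\le\frac3{r_n}.
\]
In particular $f_0$ is unbounded. Fix $\theta\ge0$, and let $v$ be the completely monotone potential density of $f_0+\theta$. Put $V(t)=\int_0^tv(s)\,ds$ and $Z=v*v$. By \eqref{Ubound},
\begin{equation}\label{Vb}
V(r_n)\le6r_n/\eta_n\quad\text{for all }n,\qquad V(h_n)\ge r_n/8\quad\text{for large }n .
\end{equation}

Next we define a perturbation of the L\'evy density, supported in $[1/2,1]$, by
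\[
\chi=\sum_{n\ge1}2^{-n}\eta_n^2\chi_n,\qquad\chi_n(s)=r_n^{-2}(s-1+r_n)\,\mathbf 1_{[1-r_n,1]}(s).
\]
Each $\chi_n$ has integral $1/2$, so $\chi$ is integrable. The function $Z*\chi_n$ is locally absolutely continuous, and for almost every $t\in\R$,
\begin{equation}\label{saw}
(Z*\chi_n)'(1+t)=r_n^{-2}\int_0^{r_n}Z(t+s)\,ds-r_n^{-1}Z(t).
\end{equation}
For $t\le r_n$, the first term on the right is at most $V(2r_n)^2/r_n^2\le4V(r_n)^2/r_n^2$. For $t>r_n$ and $0<s<r_n$, the monotonicity of $v$ gives
\[
Z(t+s)-Z(t)\le\int_t^{t+s}v(x)\,v(t+s-x)\,dx\le v(r_n)V(r_n)\le V(r_n)^2/r_n .
\]
By \eqref{Vb}, the derivative \eqref{saw} is therefore at most $144\eta_n^{-2}$ in both cases. For $0<t<h_n$ it is at most $144\eta_n^{-2}-r_n^{-1}Z(t)$, and for large $n$ we have
\[
\int_0^{h_n}Z(t)\,dt\ge V(h_n/2)^2\ge V(h_n)^2/4\ge r_n^2/256 .
\]
Since $0\le Z*\chi_n(t)\le144\eta_n^{-2}|t|$, the series for $G=Z*\chi$ converges locally uniformly. Thus $G$ is continuous, and
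\begin{equation}\label{Gb}
G(t+h)-G(t)\le144h,\qquad G(1+h_n)-G(1)\le144h_n-\frac{n\,\omega(h_n)}{256},
\end{equation}
for all $t\in\R$, $h>0$ and large $n$.

Let $H=\sum_{j\ge0}(v*\chi)^{*j}$. This is a locally finite measure whose only atom is a unit mass at zero. The function $y_\theta=v*H=v+G*H$ is continuous on $(0,\infty)$, and its Laplace transform is $1/(f_0+\theta-\widetilde\chi)$ for large $\phi$. Since $v$ is non-increasing, \eqref{Gb} yields
\begin{align}
y_\theta(t+h)-y_\theta(t)&\le144h\,H[0,t+h],\qquad t,h>0,\label{y1}\\
y_\theta(1+h_n)-y_\theta(1)&\le144h_n\,H[0,2]-n\,\omega(h_n)/256\qquad\text{for large }n.\label{y2}
\end{align}

Finally we apply an exponential tilt. For $\theta=0$ we have $v\ge v(\infty)=1/f_0'(0+)$, so that $H[0,t]\le f_0'(0+)\,y_0(t)$. Choose $c\ge144f_0'(0+)$ with $f_0(c)>\widetilde\chi(0)$. By \eqref{y1}, the upper right derivative of $y_0$ is at most $cy_0$. Hence $e^{-ct}y_0(t)$ is non-increasing. Now
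\begin{equation}\label{tilt}
f(\phi)=f_0(\phi+c)-\widetilde\chi(\phi+c)
\end{equation}
is an unbounded Bernstein function without drift. Its killing rate is $f_0(c)-\widetilde\chi(c)$, and its L\'evy density is $e^{-cs}(\nu_0(s)+\chi(s))$, where $\nu_0$ is the L\'evy density of $f_0$. Its potential density is $e^{-ct}y_0(t)$, so $f$ is special. For $\theta>0$ we have $q'(-\theta,t)=-\theta e^{-ct}y_\theta(t)$ by \eqref{lap}. Since $h_n\le\omega(h_n)$, \eqref{rough} follows from \eqref{y2}.
\end{proof}

\begin{os}
For $1<\gamma<2$, the choice $g(\phi)=\phi^{2-\gamma}$ gives examples that satisfy \eqref{orey}. Hence the H\"older exponent in Theorem \ref{tespecial} is optimal. The choice $g=0$ shows that no single modulus of continuity for $q'$ is valid for all unbounded special Bernstein functions. In this sense $C^1$ is the exact regularity for the whole class.
\end{os}

\section{Dominated L\'evy densities}\label{secdom}

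In this section $f$ need not be special. We determine which monotone upper bounds on the L\'evy density force (c). The direct half counts the frequencies at which the characteristic exponent is small. The idea of adding such frequencies to produce many more goes back to Hal\'asz \cite{Ha}, in his work on concentration functions. The converse uses lacunary, nearly lattice L\'evy measures, which are a classical source of irregular examples \cite{Or}.

\begin{te}\label{tetest}
Let $w:(0,1]\to[0,\infty)$ be non-increasing.
\begin{enumerate}
\item\label{t1} Suppose that $\int_0^1s^{3/2}w(s)\,ds<\infty$. Let $b=0$, and let $\nu$ be an infinite L\'evy measure with a density that is locally bounded on $(0,\infty)$ and at most $w$ on $(0,1]$. Then {\rm(a)}, {\rm(b)} and {\rm(c)} hold.
\item\label{t2} Suppose that $\int_0^1s^{3/2}w(s)\,ds=\infty$. Then there is an infinite L\'evy measure $\nu$ on $(0,1]$, with a density in $C^\infty(0,\infty)$ that is at most $w$, with the following property. For the triplet $(0,0,\nu)$ and every $\lambda<0$, the function $q(\lambda,\cdot)$ is not Lipschitz on any open subinterval of $(0,\infty)$.
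\end{enumerate}
\end{te}

\begin{proof}
We begin with Item (\ref{t1}). By the equivalence in Theorem \ref{main}, it suffices to show that $U_{-1}$ has a continuous density on $(0,T)$ for each $T\ge1$. This is the potential measure of $f+1$. Its restriction to $[0,T]$ does not change if jumps larger than $T$ are replaced by killing. After rescaling by $T$, and replacing $w$ by $Tw+C$, we may therefore assume that $a\ge1$ and that the density $\nu(s)\le w(s)$ vanishes for $s>1$. We must then show that $U$ has a continuous density on $(0,\infty)$.

The measure $U$ has finite moments of all orders. It is absolutely continuous, because an infinite, absolutely continuous L\'evy measure gives absolutely continuous laws $\mu_x$ for $x>0$ \cite[Theorem 27.7]{Sa}. Its Fourier transform is $1/\psi$, where
\[
\psi=a+\psi_0,\qquad\psi_0(\xi)=\int_0^1(1-e^{i\xi s})\,\nu(s)\,ds .
\]
Put $I(r)=\int_0^rs\,\nu(s)\,ds$ and $M=I(1)$. We have $|\psi|\ge\max\{1,|\psi_0|\}$ and $|\psi'|\le M$. Also $w(s)\le Cs^{-5/2}$, because $w$ is non-increasing. The main step is the estimate
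\begin{equation}\label{ER}
|E_R|\le CR^5\quad\text{for }R\ge1,\qquad E_R=\{\xi\ge0:|\psi_0(\xi)|\le R,\ |\psi'(\xi)|\ge1/R\}.
\end{equation}
In its proof the constants depend only on $M$ and $w$. Let $\varepsilon=1/(128R^2)$.

Suppose first that $I(\varepsilon)\le1/(2R)$. On $E_R$, the Fourier transform of $s\nu(s)\mathbf 1_{(\varepsilon,1]}(s)$ then has modulus at least $1/(2R)$. Plancherel's theorem gives
\[
|E_R|\le8\pi R^2\int_\varepsilon^1s^2\nu(s)^2\,ds\le CR^2\varepsilon^{-3/2}M\le CR^5 .
\]

Suppose now that $I(\varepsilon)>1/(2R)$, and choose $\delta\in(0,\varepsilon)$ with $I(\delta)=1/(4R)$. We will bound the larger set $B=\{\xi\ge0:|\psi_0(\xi)|\le R\}$, by proving two claims about the intervals $[j/\delta,(j+1)/\delta)$, $j=0,1,\dots$:
\begin{itemize}
\item[(A)] each of them meets $B$ in a set of diameter at most $CR^3$;
\item[(B)] at most $CR^2$ of them meet $B$.
\end{itemize}

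To prove (A), note that $1-zz'=(1-z)+(1-z')-(1-z)(1-z')$, and that $\int|1-e^{i\xi s}|^2\nu(s)\,ds=2\re\psi_0(\xi)$. By the Cauchy--Schwarz inequality, any difference $\xi$ of two points of $B$ satisfies $|\psi_0(\xi)|\le4R$. Suppose that $1\le\xi\le1/\delta$. We split the imaginary part of $\psi_0(\xi)$ at $s=1/\xi$, and use $\sin x\ge x/2$ on $[0,1]$ and $\sin^2x\le2(1-\cos x)$. This gives
\begin{align*}
4R\ge\int_0^1\sin(\xi s)\,\nu(s)\,ds
&\ge\frac\xi2I(1/\xi)-\Big(2\re\psi_0(\xi)\int_{1/\xi}^1\nu(s)\,ds\Big)^{1/2}\\
&\ge\frac\xi{8R}-(8RM\xi)^{1/2}.
\end{align*}
Hence $\xi\le CR^3$, which proves (A).

To prove (B), let $\xi_1<\dots<\xi_K$ be points of $B$ with $\xi_1\ge1/\delta$ and with consecutive gaps at least $1/\delta$. It suffices to show that $K\le CR^2$. The non-negative function
\[
D(s)=(1-\cos\xi_Ks)+\frac1K\sum_{l=1}^K(1-\cos\xi_ls)
\]
satisfies $\int D(s)\nu(s)\,ds\le2R$. Let $S=\{s\in[\delta,\varepsilon]:D(s)\le16R^2s\}$. Then
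\begin{equation}\label{Slow}
\int_Ss\,\nu(s)\,ds\ge I(\varepsilon)-I(\delta)-\frac{2R}{16R^2}\ge\frac1{8R}.
\end{equation}
We now show that $S$ is thin when $K$ is large. For an integer $m\ge1$, put
\[
P(s)=\frac1{mK}\sum_{j=0}^{m-1}\sum_{l=1}^Ke^{i(j\xi_K+\xi_l)s}.
\]
Any two of these $mK$ frequencies differ by at least $1/\delta$. Since
\[
1-\cos(jx+y)\le2j^2(1-\cos x)+2(1-\cos y),
\]
we have $1-\re P\le2m^2D$. Thus $|P|\ge1/2$ wherever $D\le1/(4m^2)$. Let $r\ge\delta$, and consider the Fej\'er kernel $\Phi(s)=(2r/s)^2\sin^2(s/(2r))$. Its integral is $2\pi r$, it is at least $1/2$ on $[0,2r]$, and its Fourier transform vanishes outside $(-1/r,1/r)$. Therefore $\int_\R|P|^2\Phi\,ds=2\pi r/(mK)$, and
\begin{equation}\label{bohr}
\big|\{s\in[0,2r]:D(s)\le1/(4m^2)\}\big|\le\frac{16\pi r}{mK}.
\end{equation}
For $\delta\le r\le\varepsilon$, take $m=\lfloor(128R^2r)^{-1/2}\rfloor\ge1$. On $S\cap[r,2r]$ we have $D\le32R^2r\le1/(4m^2)$. So \eqref{bohr} gives $|S\cap[r,2r]|\le CRr^{3/2}/K$. Summing over the values $r=2^k\delta\le\varepsilon$ with $k\ge0$, and using the monotonicity of $w$, we obtain
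\[
\int_Ss\,\nu(s)\,ds\le\frac{CR}K\sum_rr^{5/2}w(r)\le\frac{CR}K\int_0^1s^{3/2}w(s)\,ds .
\]
Comparison with \eqref{Slow} gives $K\le CR^2$. This proves (B), and completes the proof of \eqref{ER}.

If $|\psi'(\xi)/\psi(\xi)|\ge\tau$ with $0<\tau\le1$, then $|\xi|\in E_R$ for $R=(1+M)/\tau$. By \eqref{ER}, the bounded function $\psi'/\psi$ therefore belongs to $L^6(\R)$. Since $s^4\nu(s)^2\le Cs\nu(s)$, the bounded function $\psi''$ is square integrable, and so $\psi''/\psi\in L^6(\R)$ as well. The Fourier transform of $t^{12}U(dt)$ is the twelfth derivative of $1/\psi$. It is a linear combination of the terms
\begin{equation}\label{terms}
\frac1\psi\prod_{l=1}^k\frac{\psi^{(j_l)}}\psi,\qquad j_l\ge1,\quad j_1+\dots+j_k=12 .
\end{equation}
Up to a constant factor, \eqref{terms} is the Fourier transform of the convolution of $U^{*(k+1)}$ with the integrable functions $s^{j_l}\nu(s)$. If some $j_l\ge3$, then $s^{j_l}\nu(s)$ is bounded. Since $U$ has an integrable density, the convolution is then continuous. If all $j_l\le2$, then $k\ge6$, and \eqref{terms} is integrable by H\"older's inequality. The convolution then has a continuous version by Fourier inversion. Hence $t^{12}U(dt)$ has a continuous density, which proves Item (\ref{t1}).

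Next we prove Item (\ref{t2}). Write $\langle x\rangle\in[-1/2,1/2)$ for $x$ minus the nearest integer. We claim that, for any $r\in(0,1]$, $\eta>0$ and $\rho\in(0,1/2)$, there are $\delta\in(0,1)$ and a $C^\infty$ function $0\le p\le w$ with compact support in $(0,r)$ such that
\begin{equation}\label{block}
\int s\,p(s)\,ds=\eta,\qquad\int\langle s/\delta\rangle\,p(s)\,ds=0,\qquad\int\langle s/\delta\rangle^2p(s)\,ds\le\rho^2\eta .
\end{equation}
The assumption on $w$ implies that $\sum_k2^{-5k/2}w(2^{-k})=\infty$. Choose $k_0\le k_1$ with $2^{-k_0}\le r$ and $\sum_{k=k_0}^{k_1}2^{-5k/2}w(2^{-k})\ge12\eta/\rho$, and let $\delta=2^{-k_1-3}$. Fix an even $C^\infty$ function $0\le\zeta\le1$ with support in $(-1,1)$ and integral one. Put
\[
p_0(s)=\sum_{k=k_0}^{k_1}w(2^{-k})\sum_j\zeta\Big(\frac{s-j\delta}{\rho\,\delta\,2^{-(k+1)/2}}\Big),
\]
where the inner sum is over the integers $j$ with $2^{-k-1}<j\delta<2^{-k}$. The bumps have disjoint supports, and those with index $k$ lie in $(2^{-k-1},2^{-k})$. Hence $p_0\le w$, and $\langle s/\delta\rangle^2\le\rho^2s$ on the support of $p_0$. Also $\int\langle s/\delta\rangle p_0(s)\,ds=0$, because $\zeta$ is even. There are at least $2^{-k-2}/\delta$ bumps with index $k$, so
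\[
\int s\,p_0(s)\,ds\ge\frac\rho{8\sqrt2}\sum_{k=k_0}^{k_1}2^{-5k/2}w(2^{-k})\ge\eta .
\]
Multiplying $p_0$ by a suitable constant in $(0,1]$ proves the claim.

We apply the claim repeatedly, starting with $\eta_1=1$. Suppose that $\eta_n$ and $p_1,\dots,p_{n-1}$ have been chosen, and let $M_n$ be the total mass of these functions. Choose $r_n\in(0,\eta_n]$ to the left of all their supports, and put
\[
\rho_n=\exp\{-n(1+M_n)/\eta_n\}.
\]
Let $\delta_n$ and $p_n$ satisfy \eqref{block} for $(r_n,\eta_n,\rho_n)$, and put $\eta_{n+1}=\eta_n\rho_n\delta_n\le\eta_n/2$. Then $\nu(s)=\sum_np_n(s)$ is smooth on $(0,\infty)$, it is at most $w$, and $\int s\,\nu(s)\,ds\le2$. Its mass is infinite, since $\int p_n\,ds\ge\eta_n/r_n\ge1$.

Fix $\theta>0$ and an interval $J=(t_0-3\ell,t_0+3\ell)\subset(0,\infty)$. Write $\sigma^f=\sigma_{<n}+\sigma_n+\sigma_{>n}$, where the three independent subordinators have L\'evy densities $\sum_{j<n}p_j$, $p_n$ and $\sum_{j>n}p_j$. Consider the times $x$ with $|x\eta_n-t_0|\le\ell$, so that $x\eta_n\le2t_0$. For these times:
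\begin{itemize}
\item $\sigma_{<n}(x)=0$ with probability $e^{-xM_n}$;
\item $\sigma_n(x)$ has mean $x\eta_n$ and variance at most $2t_0r_n$;
\item $\sigma_n(x)/\delta_n$ differs by an integer from the sum of $\langle s/\delta_n\rangle$ over the jumps $s$ of $\sigma_n$ up to time $x$, and by \eqref{block} this sum has mean zero and variance at most $2t_0\rho_n^2$;
\item $\E[\sigma_{>n}(x)]\le2x\eta_{n+1}\le4t_0\rho_n\delta_n$.
\end{itemize}
Let $A_n=\{t\in J:|\langle t/\delta_n\rangle|\le n\rho_n\}$, so that $|A_n|\le Cn\rho_n$. By the inequalities of Chebyshev and Markov, the probability that $\sigma_n(x)+\sigma_{>n}(x)\in A_n$ tends to one, uniformly over these times $x$. The times form an interval of length $2\ell/\eta_n\ge2\ell$. Hence, for large $n$,
\[
\frac{U_{-\theta}(A_n)}{|A_n|}\ge\frac\ell{Cn}\exp\Big\{\frac{n(1+M_n)-2t_0(\theta+M_n)}{\eta_n}\Big\}\ge\frac\ell{Cn}\,e^{n/2}.
\]
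So $U_{-\theta}$ does not have a bounded density on $J$. By \eqref{defq}, $q(-\theta,\cdot)$ is not Lipschitz on $J$.
\end{proof}

\begin{os}
By the uniqueness in Theorem \ref{main}, problem \eqref{E1} with $\lambda<0$ has no $C^1$ solution in the situation of Item (\ref{t2}), although the kernel $\bar\nu$ is smooth on $(0,\infty)$. The test is exact as a condition on the majorant $w$. We do not obtain a necessary and sufficient condition for (c) in terms of an individual L\'evy measure.
\end{os}

\section{Examples}

We close with four examples that show the scope of the assumptions in Theorem \ref{main}.

\begin{ex}
The L\'evy measure of an unbounded special Bernstein function without drift has no atoms, by Theorem \ref{tespecial}, but it can have a singular part. Let $1/f_0(\phi)=\phi^{-1}+\phi^{-3/4}$. Then $f_0$ is a complete Bernstein function with $f_0'(0+)=1$ and potential density $v(t)=1+t^{-1/4}/\Gamma(3/4)$. Here
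\[
Z(t)=v*v(t)=t+\frac{2t^{3/4}}{\Gamma(7/4)}+\frac{t^{1/2}}{\Gamma(3/2)},\qquad 0\le Z'(t)\le C(1+t^{-1/2}).
\]
Let $\chi$ be the Cantor measure, translated to $[1,2]$. An interval of length $h$ has $\chi$-mass at most $Ch^{\log2/\log3}$, and $\log2/\log3>1/2$. Hence $Z'*\chi$ is bounded, and $G=Z*\chi$ is Lipschitz. This gives \eqref{y1} for $\theta=0$, with another constant. As in the proof of Theorem \ref{tesharp}, the function \eqref{tilt} is special for large $c$. Its L\'evy measure contains the singular part $e^{-cs}\chi(ds)$. It satisfies (S), but neither (W) nor the assumptions of \cite{MT}.
\end{ex}

\begin{ex}
Let $a=b=0$ and $\nu(ds)=s^{-1}\mathbf 1_E(s)\,ds$, where $E\subset(0,1]$ is any Borel set with $\int_Es^{-1}ds=\infty$. Orey's condition fails, because $\int_0^rs^2\nu(ds)\le r^2/2$. Also $f$ is not special. Otherwise $\bar\nu$ would be the potential density of $f^\star$, which is impossible since $\bar\nu$ has bounded support and the support of a potential measure is closed under addition. However, (W) holds with $w(s)=1/s$, so the relaxation function is $C^1$ no matter how irregular $E$ is. More generally, the majorant $w(s)=s^{-5/2}(\log(e/s))^{-\beta}$, with $0\le\beta\le2$, guarantees $C^1$ relaxation if and only if $\beta>1$.
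\end{ex}

\begin{ex}
Orey's condition alone does not imply (c). Let $f(\phi)=\phi^\alpha+1-e^{-\phi}$ with $0<\alpha<1$, which adds a unit atom at $1$ to the stable L\'evy measure. Expanding $1/(f-1)$ as a geometric series gives
\[
q(1,t)=1+\sum_{j\ge0}\frac{(t-j)_+^{(j+1)\alpha}}{\Gamma(1+(j+1)\alpha)} .
\]
This function is $C^1$ on $(0,\infty)$ if and only if $\alpha>1/2$. By Theorem \ref{main}, the same threshold holds for every real $\lambda\ne0$. It corresponds to $\gamma=3/2$ in \eqref{orey}, the value at which \cite{MT} begins to require a bounded density.
\end{ex}

\begin{ex}
Let $a=b=0$ and $\bar\nu(t)=t^{-1/2}e^{-\sqrt t}$. This tail is completely monotone, and it is a subexponential tail of Weibull type \cite[Chapter 3]{FKZ}. The subordinator has finite mean, so $f$ is not regularly varying at zero with an index less than one. Item (\ref{i3}) of Theorem \ref{main} gives the stretched exponential pattern $q(\lambda,t)\sim|\lambda|^{-1}t^{-1/2}e^{-\sqrt t}$ for $\lambda<0$. In contrast, the L\'evy measure of the tempered stable exponent $(\phi+c)^\alpha-c^\alpha$, with $c>0$, has an exponentially decaying tail. It is not subexponential, so \eqref{asym} fails for every $\lambda<0$.
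\end{ex}

\end{document}
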